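\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unipolar electro-reaction--diffusion systems]{Bounded solutions to unipolar
electro-reaction--diffusion systems in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Drift--diffusion equations for arbitrarily many like-charged species with a common mobility, coupled to the Poisson equation, are considered on the torus of dimension $d\ge 3$. The species have different, merely measurable temperatures and undergo quadratic reactions of arbitrary strength. It is shown that a unique global bounded solution exists for all bounded nonnegative initial data. The bound is uniform in time if the reactions do not create charge. This extends the global existence theorem for quadratic reaction--diffusion systems with mass control to systems with a self-consistent electric field. The main tool is a pointwise equation for the electric potential. It implies that the potential satisfies a maximum principle for every nonnegative pressure and that the Coulomb repulsion enforces a modulus of continuity.
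\end{abstract}

\keywords{Drift--diffusion equations, electro-reaction--diffusion systems, quadratic reactions, nonlocal maximum principle, bounded solutions.}

\subjclass[2020]{35B45, 35B50, 35B65, 35K57, 35Q81.}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In a unipolar conductor, all mobile carriers have charges of the same sign. They may still form several populations. Examples are groups of hot and cold electrons, which are converted into each other by binary collisions, and charged clusters, which merge and split. If the momentum relaxation time of the electrons is constant, or if both the charge and the friction of a cluster are proportional to its size, all populations have the same mobility but different diffusivities. Their densities solve drift--diffusion equations with quadratic source terms, coupled through the electric potential.

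Electro-reaction--diffusion systems with second-order reactions and nonsmooth coefficients are well understood in two space dimensions, where bounded solutions were obtained in \cite{GlHu97,GlHu05}. In higher dimensions, global weak solutions to multi-species systems were constructed in \cite{BFPR14}, without boundedness or uniqueness. Bounded solutions in three dimensions are known when the drift terms have a monotonicity property, as in the isothermal electron--hole system \cite{GaGr86}. For a recent account of the obstacles, we refer to \cite{JuNg26}. A single species with variable temperature was treated in \cite{JPR13}, where the upper bound relies on the differential equation satisfied by the temperature.

Without electric field, the global regularity for quadratic reactions with mass control was a long-standing problem \cite{Pie10}. It was solved in all dimensions in \cite{CGV19,FMT20,Sou18}, after earlier work of Kanel \cite{Kan90}, and time-uniform bounds were derived in \cite{FMT21}. As far as we know, it has been open whether this result survives in dimension $d\ge 3$ when the reactants are charged. We show that it does for unipolar systems with a common mobility.

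\subsection{Model equations}

Let $\Omega=\R^d/{\mathbb Z}^d$. The charge densities $u=(u_1,\ldots,u_N)$ and the electric potential $V$ solve
\begin{align}
  \pa_t u_i &= \diver\big(\na(\theta_i(x)u_i)+u_i\na V\big) + f_i(u),
  \quad i=1,\ldots,N, \label{1.u} \\
  -\Delta V &= \rho-A(x)-\int_\Omega(\rho-A)\dd x, \quad
  \rho:=\sum_{i=1}^N u_i \quad\mbox{in }\Omega,\ t>0, \label{1.V}
\end{align}
together with
\begin{equation}\label{1.ic}
  u(\cdot,0)=u^I\quad\mbox{in }\Omega, \qquad \int_\Omega V\dd x=0.
\end{equation}
Here, $\theta_i$ is the temperature (or diffusivity) of the $i$th species, $f_i$ is its production rate, and $A$ is a doping profile, which may change sign. The mobility and the Debye length have been set equal to one. This can be achieved by multiplying $V$ by one constant and $(u,A)$ by another one, and it does not affect the hypotheses below. A typical example is $N=4$ and $f_i(u)=(-1)^ik(u_1u_3-u_2u_4)$ with an arbitrary rate $k>0$.

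\subsection{Mathematical difficulty}

If $\theta_i$ is constant, the drift term in \eqref{1.u} contributes the damping $-\rho u_i$ at a maximum point of $u_i$. This gives an upper bound as long as the reactions are weaker than the damping. The argument breaks down for large reaction rates. It also breaks down for a single species without reactions if $\theta_i$ is not smooth. In both situations, the information left is the equation for the total charge. For charge-conserving reactions, it reads as
\begin{equation}\label{1.rho}
  \pa_t\rho = \Delta P + \diver(\rho\na V), \quad\mbox{where }
  P=\sum_{i=1}^N\theta_iu_i,
\end{equation}
and we know nothing about the pressure $P$ except that it is comparable to $\rho$.

Consider \eqref{1.rho} in $\R^d$ with $V=(-\Delta)^{-1}\rho$. The diffusion, drift, and quadratic reaction terms all respect the scaling $u\mapsto R^2u(Rx,R^2t)$. The mass and the electric energy are multiplied by $R^{2-d}$, so they give no control on small scales if $d\ge 3$. A scale-invariant quantity is the supremum of $V$, and $V$ solves
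\begin{equation}\label{1.Vt}
  \pa_t V = -P + (-\Delta)^{-1}\diver(\rho\na V).
\end{equation}
Without the last term, this is a uniformly parabolic equation in nondivergence form, since $-P=(P/\rho)\Delta V$. The resulting H\"older estimate for $V$ is the basis of the field-free theory; see \cite{CGV19}. The last term in \eqref{1.Vt}, however, is a singular integral of the Maxwell stress $\na V\otimes\na V-\frac12|\na V|^2I$, similar to the pressure in the Navier--Stokes equations. It is nonlocal, has critical size, and has no sign.

\subsection{Key ideas}

Our first observation is that this term does have a sign at the maximum of $V$. Let $\omega$ be the area of the unit sphere in $\R^d$, and let
$$
  R(x,y) := V(y)-V(x)-\na V(x)\cdot(y-x)
$$
be the Taylor remainder of $V$. We show that \eqref{1.Vt} can be written as
\begin{equation}\label{1.key}
  \pa_t V(x) = -P(x) + |\na V(x)|^2
  + \frac{1}{\omega}\int_{\R^d}\rho(y)\frac{R(x,y)}{|x-y|^d}\dd y
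  - \frac{d}{\omega}\int_{\R^d}\frac{R(y,x)^2}{|x-y|^{d+2}}\dd y.
\end{equation}
At a maximum point $x$, we have $\na V(x)=0$ and $R(x,y)\le 0$, and no term on the right-hand side is positive. The computation behind \eqref{1.key} is a weighted form of the one that gives the monotonicity formula of Weiss \cite{Wei99} for free boundary problems. Related sign properties are known for a one-dimensional transport equation with nonlocal velocity \cite{CCF05,SiVi16}, and quadratic stresses were tested against radial kernels in \cite{SeSv02}. We are not aware of an earlier use of \eqref{1.key}.

A bound for $V$ is not sufficient to control large quadratic reactions. For this, the local contribution to the potential,
$$
  U_r(x)\approx\int_{|x-y|<r}\frac{\rho(y)}{|x-y|^{d-2}}\dd y,
$$
has to be small for small $r$. Our second observation is that the last term in \eqref{1.key} enforces this smallness. If $U_\ell(x)\ge\delta$, this term is at most $-c(\delta)\ell^{-2}$. We exploit this at a maximum point of
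$$
  U_r+\eps U_\ell, \quad\mbox{where }\ell=\eps r,
$$
at which all the other terms are bounded from above by $C\eps\ell^{-2}$. For small $\eps$, this leads to a contraction from the scale $r$ to the scale $\eps r$. Perturbing by a small multiple of an auxiliary function, in order to gain from a nonlocal term, is an idea from Silvestre's proof of H\"older estimates \cite{Sil06}. The Krylov--Safonov theory is not needed.

The decay of $U_r$ means that $\rho$ belongs to the Kato class \cite{AiSi82}, uniformly in time. Then the drift and reaction terms can be absorbed by the diffusion in every $L^q$ estimate, and an Alikakos iteration \cite{Ali79} gives the upper bound.

\subsection{Main results}

Our assumptions are as follows.

\begin{itemize}
\item[(H1)] Domain: $\Omega=\R^d/{\mathbb Z}^d$ with $d\ge 3$.
\item[(H2)] Data: $A,\theta_i,u_i^I\in L^\infty(\Omega)$, $u_i^I\ge 0$, and $0<\theta_*\le\theta_i\le\theta^*$ for $i=1,\ldots,N$.
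\item[(H3)] Reactions: $f:[0,\infty)^N\to\R^N$ is locally Lipschitz continuous, $f_i(u)\ge 0$ whenever $u_i=0$, and there are $K_0,K_1\ge 0$ such that, with $\rho=\sum_iu_i$,
$$
  \sum_{i=1}^Nf_i(u)\le K_0(1+\rho), \qquad f_i(u)\le K_1(1+\rho^2)
  \quad\mbox{for }i=1,\ldots,N.
$$
\end{itemize}

Hypothesis (H3) consists of the usual conditions of quasi-positivity, mass control, and quadratic growth \cite{FMT20}. It holds with $K_0=0$ for all charge-conserving mass-action networks of order at most two. We require neither detailed balance nor an entropy inequality, and there is no restriction on $\theta^*/\theta_*$, on $K_1$, or on the size of the data.

Functions on $\Omega$ are identified with periodic functions on $\R^d$. We write $\Omega_T=\Omega\times(0,T)$ and $B_r=\{z\in\R^d:|z|<r\}$. A {\em bounded weak solution} on $(0,T)$ is a function $u\in L^\infty(\Omega_T;[0,\infty)^N)$ with
$$
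  \theta_iu_i\in L^2(0,T;H^1(\Omega)), \quad \pa_tu_i\in L^2(0,T;H^{-1}(\Omega)),
$$
which satisfies \eqref{1.u} in $L^2(0,T;H^{-1}(\Omega))$ and the initial condition in $H^{-1}(\Omega)$, where $V$ is given by \eqref{1.V}--\eqref{1.ic}.

\begin{theorem}[Global bounded solutions]\label{thm.ex}
Under Hypotheses (H1)--(H3), problem \eqref{1.u}--\eqref{1.ic} has exactly one bounded weak solution on $(0,T)$ for every $T>0$, and
$$
  \|u\|_{L^\infty(\Omega_T)}+\|\na V\|_{L^\infty(\Omega_T)}\le C.
$$
The constant $C$ depends only on $d$, $N$, $\theta_*$, $\theta^*$, $K_0$, $K_1$, $\|A\|_{L^\infty(\Omega)}$, $\|u^I\|_{L^\infty(\Omega)}$, and $T$. It does not depend on $T$ if $K_0=0$. If $A$, $\theta_i$, and $u^I$ are smooth, the solution is classical.
\end{theorem}

The theorem seems to be new already in two special cases in three dimensions: the four-species example above with constant diffusivities, and a single species with a measurable temperature and no reactions. It rests on the following a priori estimate, which involves only the total charge.

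\begin{theorem}[Continuity of the potential]\label{thm.cont}
Let (H1) hold, let $0<T\le\infty$, and let $A$ be smooth. Let $\rho\in C^0(\Omega\times[0,T))\cap C^{2,1}(\Omega_T)$ and $P(\cdot,t)\in C^2(\Omega)$ satisfy
\begin{equation}\label{1.sub}
  \pa_t\rho\le\Delta P+\diver(\rho\na V)+K_0(1+\rho), \quad
  0\le P\le\theta^*\rho\quad\mbox{in }\Omega_T,
\end{equation}
where $\theta^*>0$ and $V$ is the solution with zero mean to the Poisson equation in \eqref{1.V}. Suppose that $\|A\|_{L^\infty(\Omega)}$, $\|\rho(0)\|_{L^\infty(\Omega)}$, and $\sup_t\|\rho(t)\|_{L^1(\Omega)}$ are at most $M$. Then there is $C=C(d,\theta^*,K_0,M)$ such that $|V|\le C$ in $\Omega_T$ and
$$
  \sup_{|x-y|\le r}|V(x,t)-V(y,t)|
  + \sup_{x}\int_{B_r}\frac{\rho(x+z,t)}{|z|^{d-2}}\dd z
  \le \frac{C}{|\log r|^{1/4}}
$$
for all $0<r\le 1/4$ and $0\le t<T$.
\end{theorem}

No positive lower bound for $P/\rho$ is assumed, so the continuity is due to the repulsion and not to the diffusion. The estimate does not involve $K_1$ and is therefore uniform in the rates of charge-conserving reactions. We have not tried to optimize the exponent $1/4$. In the whole space, the bound for the potential becomes a monotonicity property, and even the upper bound for the pressure can be dropped. We denote by $\mathcal S$ the Schwartz space on $\R^d$.

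\begin{theorem}[Maximum principle]\label{thm.max}
Let $d\ge 3$, and let $\rho\in C^1([0,T];\mathcal S)$ and $P\in C^0([0,T];\mathcal S)$ be nonnegative functions satisfying
$$
  \pa_t\rho=\Delta P+\diver(\rho\na V), \quad V=(-\Delta)^{-1}\rho\quad\mbox{in }\R^d.
$$
Then \eqref{1.key} holds, and $t\mapsto\max_{\R^d}V(\cdot,t)$ is nonincreasing.
\end{theorem}

\begin{remark}\rm
Theorem \ref{thm.ex} also holds for $d=1,2$ and in a cube with no-flux conditions for $u_i$ and a homogeneous Neumann condition for $V$. Indeed, one adds dummy variables or extends the data by even reflection, and uniqueness shows that the solution inherits the symmetry.

Three features of the model are essential for our proof. The common sign of the charges gives the sign of the first integral in \eqref{1.key}. The common mobility is needed to obtain \eqref{1.rho}. Finally, a blocking boundary with prescribed potential would add a positive term to \eqref{1.key}. Thus, we do not settle the regularity problem for general multi-species Poisson--Nernst--Planck systems or for blocking electrodes.
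\qed\end{remark}

We prove the theorems in reverse order. Section \ref{sec.max} contains the basic identity and the proof of Theorem \ref{thm.max}. The identity is localized in Section \ref{sec.cont} to show Theorem \ref{thm.cont}, from which Theorem \ref{thm.ex} is deduced in Section \ref{sec.ex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Maximum principle}\label{sec.max}

\subsection{A divergence identity}

Given $V\in C^2(\R^d)$ and a point $x\in\R^d$, we set $p:=\na V(x)$ and introduce the following functions of $z\in\R^d$:
\begin{equation}\label{2.psi}
  \psi(z):=V(x)+p\cdot z-V(x+z), \qquad w(z):=z\cdot\na\psi(z)-\psi(z).
\end{equation}
Then $\psi(z)=-R(x,x+z)$, $w(z)=-R(x+z,x)$, and
\begin{equation}\label{2.split}
  z\cdot\na V(x+z)=p\cdot z-\psi(z)-w(z), \qquad \Delta\psi(z)=-\Delta V(x+z).
\end{equation}

\begin{lemma}\label{lem.div}
The vector field
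$$
  Y:=\frac{w\na\psi}{|z|^d}-\frac{|\na\psi|^2z}{2|z|^d}+\frac{d\,\psi^2z}{2|z|^{d+2}}
$$
satisfies, in the sense of distributions in $\R^d$,
\begin{equation}\label{2.div}
  \diver Y=\frac{w\Delta\psi}{|z|^d}-d\frac{w^2}{|z|^{d+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z\neq 0$. Since $\na w=(\na^2\psi)z$, we have $\na w\cdot\na\psi=\frac12z\cdot\na|\na\psi|^2$. Furthermore, $\diver(z|z|^{-d})=0$ and $\diver(z|z|^{-d-2})=-2|z|^{-d-2}$. Therefore,
\begin{align*}
  \diver\bigg(\frac{w\na\psi}{|z|^d}-\frac{|\na\psi|^2z}{2|z|^d}\bigg)
  &= \frac{w\Delta\psi}{|z|^d}-d\frac{w\,z\cdot\na\psi}{|z|^{d+2}}, \\
  \diver\frac{d\,\psi^2z}{2|z|^{d+2}}
  &= d\frac{\psi\,z\cdot\na\psi-\psi^2}{|z|^{d+2}} = d\frac{w\psi}{|z|^{d+2}}.
\end{align*}
The sum of these equations is \eqref{2.div}. As $z\to 0$, we have $\psi,w=O(|z|^2)$ and $\na\psi=O(|z|)$. Hence, the right-hand side of \eqref{2.div} is locally integrable, and the flux of $Y=O(|z|^{3-d})$ through small spheres tends to zero.
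\end{proof}

\subsection{Proof of Theorem \ref{thm.max}}

The gradient of the Newtonian kernel equals $-z/(\omega|z|^d)$. Thus, by \eqref{2.split},
$$
  \pa_tV(x)+P(x)=\frac1\omega\int_{\R^d}\rho(x+z)\frac{z\cdot\na V(x+z)}{|z|^d}\dd z
  = |p|^2-\frac1\omega\int_{\R^d}\frac{\rho(x+z)\psi}{|z|^d}\dd z
  -\frac1\omega\int_{\R^d}\frac{w\Delta\psi}{|z|^d}\dd z.
$$
To compute the last integral, we integrate \eqref{2.div} over $B_s$. As $|z|=s\to\infty$, we have $\psi=p\cdot z+O(1)$, $\na\psi\to p$, and $w=O(1)$. With $\nu=z/s$, it follows that
$$
  s^{d-1}Y\cdot\nu\to-\frac12|p|^2+\frac d2(p\cdot\nu)^2
  \quad\mbox{uniformly in }\nu.
$$
The limit has zero mean on the unit sphere. Consequently, $\int_{\R^d} w\Delta\psi|z|^{-d}\dd z=d\int_{\R^d} w^2|z|^{-d-2}\dd z$, which proves \eqref{1.key}.

In particular, $\pa_tV\le 0$ at every spatial maximum point. Let $0\le t_1<t_2\le T$ and $\eps>0$. Since $V\ge 0$ and $V\to 0$ as $|x|\to\infty$ uniformly in time, the function $V-\eps t$ attains its maximum over $\R^d\times[t_1,t_2]$. This cannot happen at a time $t>t_1$, since we would have $\pa_tV\ge\eps$ there. The limit $\eps\to 0$ gives $\max V(\cdot,t_2)\le\max V(\cdot,t_1)$. \qed

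%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Continuity of the potential}\label{sec.cont}

Throughout this section, the assumptions of Theorem \ref{thm.cont} are in force. The positive constants $C$, $C_j$, $c$, $c_j$ depend only on $d$, $\theta^*$, $K_0$, and $M$.

\subsection{Truncated potentials}

We include the doping profile in the density by setting
$$
  a:=M-A\in[0,2M], \quad n:=\rho+a\ge\rho\ge 0, \quad m(t):=\int_\Omega n\,\dd x\le 3M.
$$
Then $-\Delta V=n-m$ and $\pa_tn=\pa_t\rho$. We fix a radial function $0\le\eta\in C_c^\infty(\{1/2<|z|<1\})$ with integral one and define, for $0<r\le 1$,
$$
  \eta_r(z):=r^{-d}\eta(z/r), \quad
  \chi_r(s):=\int_{|z|>s}\eta_r\dd z, \quad
  g_r(z):=\frac1\omega\int_{|z|}^\infty\chi_r(s)s^{1-d}\dd s.
$$
We also write $\chi_r$ for the function $z\mapsto\chi_r(|z|)$, which equals one in $B_{r/2}$ and vanishes outside $B_r$. The kernel $g_r$ is nonnegative, supported in $B_r$, and nondecreasing in $r$. It satisfies
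\begin{equation}\label{3.g}
  \na g_r=-\frac{\chi_rz}{\omega|z|^d}, \qquad -\Delta g_r=\delta_0-\eta_r, \qquad
  \int_{\R^d}g_r\dd z=c_0r^2,
\end{equation}
as well as
\begin{equation}\label{3.g2}
  g_r(z)\ge c|z|^{2-d}\quad\mbox{for }|z|\le r/4, \qquad 0\le g_1-g_r\le Cr^{2-d}.
\end{equation}
The truncated potential $U_r:=g_r*n\ge 0$ is nondecreasing in $r$. It is related to the mollified potential $V_r:=\eta_r*V$ by
\begin{equation}\label{3.U}
  U_r=V-V_r+c_0r^2m, \qquad -\Delta U_r=n-\eta_r*n.
\end{equation}
In the next three lemmas, we fix a time $t\in(0,T)$ and a number $\Gamma$ such that
\begin{equation}\label{3.Gamma}
  \Gamma\ge 1, \qquad U_1(\cdot,t)\le\Gamma\quad\mbox{in }\Omega.
\end{equation}
The constants do not depend on $\Gamma$.

\begin{lemma}\label{lem.elem}
For all $x\in\Omega$ and $0<r\le 1$,
\begin{align}
  |V(x)|+\int_{B_2}\frac{n(x+z)}{|z|^{d-2}}\dd z &\le C\Gamma, \label{3.a} \\
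  r|\na V_r(x)|+r^2|\na^2V_r(x)|+r^2(\eta_r*n)(x) &\le C\Gamma, \label{3.b} \\
  \int_{B_r}|\na V(x+z)|^2\dd z &\le C\Gamma^2r^{d-2}. \label{3.c}
\end{align}
\end{lemma}

\begin{proof}
Since the Green function of the torus is integrable, $\|V\|_{L^1(\Omega)}\le Cm$ and hence $|V_1|\le C$. Then \eqref{3.U} gives $|V|\le C\Gamma$. By \eqref{3.g2}, the integral in \eqref{3.a} is at most $CU_1(x)+Cm$. This shows \eqref{3.a}. In particular, $\int_{B_{2r}}n(x+z)\dd z\le C\Gamma r^{d-2}$, and \eqref{3.b} follows. Finally, let $0\le\zeta\le 1$ be a smooth function with support in $x+B_{2r}$ such that $\zeta=1$ in $x+B_r$ and $|\Delta\zeta|\le Cr^{-2}$. Then
$$
  \int_{\R^d}\zeta|\na V|^2\dd y
  =\frac12\int_{\R^d}V^2\Delta\zeta\,\dd y+\int_{\R^d}\zeta V(n-m)\dd y
  \le C\Gamma^2r^{d-2},
$$
which is \eqref{3.c}.
\end{proof}

\subsection{Estimates at a maximum point}

With the functions $\psi$ and $w$ from \eqref{2.psi}, the local version of the last integral in \eqref{1.key} is
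$$
  Q_r(x):=\frac1\omega\int_{B_{r/2}}\frac{w^2}{|z|^{d+2}}\dd z.
$$
It is large whenever charge is concentrated near $x$ on a scale much smaller than $r$.

\begin{lemma}[Lower bound]\label{lem.Q}
There exists $c_1\in(0,1)$ with the following property. If $0<\ell\le r\le 1$, $0<\delta\le U_\ell(x)$, and $\ell\le c_1\delta r/\Gamma$, then
$$
  Q_r(x)\ge\frac{c_1\delta^3}{\Gamma\ell^2}.
$$
\end{lemma}

\begin{proof}
Let $h(s)$ be the mean of $\psi$ over $\pa B_s$. The term $p\cdot z$ has zero mean, so \eqref{3.a} gives $|h|\le C_1\Gamma$ for some $C_1\ge 1$. We set $c_1:=1/(64C_1)$. The mean of $w$ over $\pa B_s$ equals $sh'-h=s^2(h/s)'$. By Jensen's inequality,
\begin{equation}\label{3.jensen}
  Q_r(x)\ge\int_0^{r/2}s\,\big|(h/s)'\big|^2\dd s.
\end{equation}

We have $c_0m=\int_\Omega U_1\dd x\le\Gamma$ and $\ell^2\le\ell\le\delta/(2\Gamma)$. Hence, by \eqref{3.U},
$$
  V(x)-V_\ell(x)=U_\ell(x)-c_0\ell^2m\ge\delta/2.
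$$
The left-hand side is a weighted average of $h$ over $[\ell/2,\ell]$. Thus, $h(s_0)\ge\delta/2$ for some $s_0\in[\ell/2,\ell]$. Let $L:=4C_1\Gamma/\delta$. Then $L\ge 4$, because $\delta\le U_1(x)\le\Gamma$, and $Ls_0\le 4C_1c_1r\le r/2$. The Cauchy--Schwarz inequality and \eqref{3.jensen} yield
$$
  \frac{\delta}{4\ell}\le\frac{\delta}{2s_0}-\frac{C_1\Gamma}{Ls_0}
  \le\frac{h(s_0)}{s_0}-\frac{h(Ls_0)}{Ls_0}
  \le\big(Q_r(x)\log L\big)^{1/2}.
$$
The claim follows from $\log L\le L$.
\end{proof}

The next lemma is the only place where we use the evolution inequality \eqref{1.sub}.

\begin{lemma}[Upper bound]\label{lem.max}
There exists $C_2\ge 1$ with the following property. Let $0<\ell\le r\le 1$, $0\le\eps\le 1$, and $\Psi:=U_r+\eps U_\ell$. If $\Psi(\cdot,t)$ attains its maximum at $x$, then
$$
  \pa_t\Psi(x,t)\le C_2\Gamma^2\bigg(\frac{1}{r^2}+\frac{\eps}{\ell^2}\bigg)-Q_r(x).
$$
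\end{lemma}

\begin{proof}
Set $\beta:=r^{-2}+\eps\ell^{-2}\ge 1$ and $\phi:=(V_r+\eps V_\ell)/(1+\eps)$. By \eqref{3.U}, the function $V-\phi$ attains its maximum at $x$. Therefore, $p=\na\phi(x)$ and $\psi(z)\ge\phi(x)+p\cdot z-\phi(x+z)$. We infer from \eqref{3.b} that
\begin{equation}\label{3.touch}
  |p|^2\le C\Gamma^2\beta, \qquad \psi(z)\ge-C\Gamma\beta|z|^2\quad\mbox{for }z\in\R^d.
\end{equation}

Let $s\in\{r,\ell\}$. We convolve \eqref{1.sub} with $g_s\ge 0$ and use \eqref{3.g}. At the point $x$,
\begin{equation}\label{3.Ut}
  \pa_tU_s\le-P+\eta_s*P+K_0(c_0+U_s)+I\le\frac{C\Gamma}{s^2}+I,
\end{equation}
where $I:=(g_s*\diver(\rho\na V))(x)$. The second inequality follows from $0\le P\le\theta^*n$ and \eqref{3.b}. In the following integrals, $\rho$, $n$, and $a$ are evaluated at $x+z$. By \eqref{3.g} and \eqref{2.split},
$$
  I=\frac1\omega\int_{B_s}\chi_s\rho\frac{p\cdot z}{|z|^d}\dd z
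  -\frac1\omega\int_{B_s}\chi_s\rho\frac{\psi}{|z|^d}\dd z
  -\frac1\omega\int_{B_s}\chi_s\rho\frac{w}{|z|^d}\dd z=:I_1+I_2+I_3.
$$
Since $\rho=n-a$ and $\na U_s(x)=\omega^{-1}\int_{B_s}\chi_snz|z|^{-d}\dd z$, we have
$$
  I_1\le p\cdot\na U_s(x)+C|p|.
$$
It follows from $0\le\rho\le n$, \eqref{3.touch}, and \eqref{3.a} that
$$
  I_2\le C\Gamma\beta\int_{B_1}\frac{n}{|z|^{d-2}}\dd z\le C\Gamma^2\beta.
$$
In $I_3$, we insert $\rho=\Delta\psi+m-a$ and test \eqref{2.div} with $\chi_s$:
$$
  \omega I_3=-d\int_{B_s}\chi_s\frac{w^2}{|z|^{d+2}}\dd z
  -\int_{B_s}\chi_s(m-a)\frac{w}{|z|^d}\dd z+\int_{B_s}\na\chi_s\cdot Y\dd z.
$$
Young's inequality gives $|m-a||w||z|^{-d}\le w^2|z|^{-d-2}+C|z|^{2-d}$, so the sum of the first two terms is at most $-\omega Q_s(x)+C$. The function $\na\chi_s$ is bounded by $C/s$ and vanishes in $B_{s/2}$. By \eqref{3.a} and \eqref{3.c},
$$
  \bigg|\int_{B_s}\na\chi_s\cdot Y\dd z\bigg|
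  \le\frac{C}{s^d}\int_{B_s}\bigg(|\na\psi|^2+\frac{\psi^2}{s^2}\bigg)\dd z
  \le C\bigg(\frac{\Gamma^2}{s^2}+|p|^2\bigg).
$$
We insert these estimates and \eqref{3.touch} into \eqref{3.Ut}:
$$
  \pa_tU_s(x,t)\le p\cdot\na U_s(x,t)+C\Gamma^2(\beta+s^{-2})-Q_s(x).
$$
Now we add this inequality for $s=r$ and $\eps$ times this inequality for $s=\ell$. The gradient terms sum to $p\cdot\na\Psi(x,t)=0$, and $Q_\ell(x)\ge 0$. This proves the lemma.
\end{proof}

\subsection{Iteration over the scales}

We combine Lemmas \ref{lem.Q} and \ref{lem.max} twice, first with $\eps=0$ and then with $\eps>0$. Let
$$
  \kappa(r):=\sup_{\Omega\times[0,T)}U_r, \quad 0<r\le 1.
$$

\begin{lemma}[Uniform bound]\label{lem.bound}
There exists $\Gamma>\max\{1,3c_0M\}$, depending only on $d$, $\theta^*$, $K_0$, and $M$, such that $\kappa(1)\le\Gamma$.
\end{lemma}

\begin{proof}
We choose $0<\ell\le c_1/2$ such that $c_1/(8\ell^2)>C_2$. By \eqref{3.g2} and the bound for the mass, $U_1-U_\ell\le C\ell^{2-d}$ for all times. Thus, we can choose $\Gamma>\max\{1,3c_0M\}$ so large that $U_1-U_\ell\le\Gamma/2$.

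Initially, $U_1\le 3c_0M<\Gamma$. Suppose that $U_1$ reaches the value $\Gamma$ for the first time at a point $(x,t)$. Then $t>0$, \eqref{3.Gamma} holds, $\pa_tU_1(x,t)\ge 0$, and $U_\ell(x,t)\ge\Gamma/2$. Lemmas \ref{lem.Q} and \ref{lem.max} with $r=1$, $\delta=\Gamma/2$, and $\eps=0$ lead to the contradiction
$$
  0\le\pa_tU_1(x,t)\le\Gamma^2\bigg(C_2-\frac{c_1}{8\ell^2}\bigg)<0.
$$
Hence, $U_1<\Gamma$ for all times.
\end{proof}

From now on, $\Gamma$ denotes the constant of Lemma \ref{lem.bound}, so that \eqref{3.Gamma} holds for all $t\in(0,T)$.

\begin{lemma}[Decay]\label{lem.decay}
It holds that $\kappa(r)\le C(\log(2/r))^{-1/4}$ for $0<r\le 1$.
\end{lemma}

\begin{proof}
Let $\delta,r\in(0,1]$ and set
$$
  \eps:=\frac{c_1\delta^3}{4C_2\Gamma^3}\le\frac{c_1\delta}{4\Gamma}, \qquad
  \ell:=\eps r, \qquad \Psi:=U_r+\eps U_\ell.
$$
We claim that
\begin{equation}\label{3.claim}
  \Psi<\kappa(r)+\eps\delta\quad\mbox{in }\Omega\times[0,T).
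\end{equation}
This is true at $t=0$, where $U_\ell\le 3c_0M\ell^2\le\Gamma\eps<\delta$. Suppose that equality is reached for the first time at a point $(x,t)$. Then $x$ is a maximum point of $\Psi(\cdot,t)$ and $\pa_t\Psi(x,t)\ge 0$. Moreover, $U_\ell(x,t)\ge\delta$, since $U_r\le\kappa(r)$. As $\ell\le c_1\delta r/\Gamma$ and $r^{-2}+\eps\ell^{-2}\le 2\eps\ell^{-2}$, Lemmas \ref{lem.Q} and \ref{lem.max} imply that
$$
  0\le\pa_t\Psi(x,t)\le\frac{1}{\ell^2}\bigg(2C_2\Gamma^2\eps-\frac{c_1\delta^3}{\Gamma}\bigg)<0.
$$
This contradiction proves \eqref{3.claim}.

Because of $(1+\eps)U_\ell\le\Psi$, we obtain from \eqref{3.claim} the recursion
$$
  \kappa(\eps r)-\delta\le\frac{\kappa(r)-\delta}{1+\eps}.
$$
Consequently, $\kappa(\eps^k)\le\delta+\Gamma e^{-k\eps/2}$ for $k\in\N$. For $k=\lceil 2\eps^{-1}\log(2\Gamma/\delta)\rceil$, we have $\kappa(\eps^k)\le 2\delta$ and
$$
  k\log(1/\eps)\le C\delta^{-3}\log^2(2/\delta)\le C_3\delta^{-4}
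$$
for some $C_3\ge 1$. Since $\kappa$ is nondecreasing, $\kappa(r)\le 2\delta$ whenever $\log(1/r)\ge C_3\delta^{-4}$. If $\log(1/r)\ge C_3$, the lemma follows from the choice $\delta=(C_3/\log(1/r))^{1/4}$. Otherwise, it follows from $\kappa(r)\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cont}]
The bound for $V$ is a consequence of \eqref{3.a} and Lemma \ref{lem.bound}. Let $0<r\le 1/4$ and $|x-y|\le r$. By \eqref{3.g2}, \eqref{3.U}, and \eqref{3.b},
$$
  \int_{B_r}\frac{\rho(x+z,t)}{|z|^{d-2}}\dd z\le C\kappa(4r), \qquad
  |V(x,t)-V(y,t)|\le\kappa(\sqrt r)+C\sqrt r
$$
for $0<t<T$ and, by continuity, for $t=0$. It remains to apply Lemma \ref{lem.decay}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Existence and uniqueness of bounded solutions}\label{sec.ex}

We first solve \eqref{1.u}--\eqref{1.ic} for smooth data and derive an upper bound that does not involve any derivatives of the data. A stability estimate then gives both the existence for general data and the uniqueness.

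\subsection{Smooth data}

Let (H1)--(H3) hold, and let $A$, $\theta_i$, and $u^I$ be smooth.

\begin{lemma}\label{lem.loc}
There exist $T^*\in(0,\infty]$ and a nonnegative solution
$$
  u\in C^0(\Omega\times[0,T^*))\cap C^{2,1}(\Omega_{T^*})
$$
to \eqref{1.u}--\eqref{1.ic}. If $T^*<\infty$, then $u$ is unbounded in $\Omega_{T^*}$.
\end{lemma}

\begin{proof}
We use the standard theory of semilinear parabolic equations \cite[Chap.~3]{Hen81}. Fix $q>d$. The operator $u_i\mapsto\Delta(\theta_iu_i)$ generates an analytic semigroup on $L^q(\Omega)$. With the componentwise positive part $u^+$, the mapping
$$
  u\mapsto\big(\na u_i\cdot\na V+u_i\Delta V+f_i(u^+)\big)_{i=1}^N
$$
from $W^{1,q}(\Omega)^N$ to $L^q(\Omega)^N$ is Lipschitz continuous on bounded sets. This gives a maximal solution in $C^0([0,T^*);W^{1,q}(\Omega)^N)$, which is classical for $t>0$ by the Schauder estimates. As long as $u$ is bounded, the mapping grows at most linearly in $\|u\|_{W^{1,q}(\Omega)}$, and the solution can be continued. Finally, $f_i(u^+)\ge 0$ on $\{u_i<0\}$. Hence, the test function $\min\{0,\theta_iu_i\}$ and Gronwall's lemma show that $u_i\ge 0$.
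\end{proof}

Let $T\le T^*$ be finite. By (H3), the functions $\rho$ and $P=\sum_i\theta_iu_i$ satisfy \eqref{1.sub}, and
$$
  1+\|\rho(t)\|_{L^1(\Omega)}\le e^{K_0T}\big(1+\|\rho(0)\|_{L^1(\Omega)}\big)
  \quad\mbox{for }0\le t<T.
$$
Thus, the results of Section \ref{sec.cont} apply with
$$
  M:=\|A\|_{L^\infty(\Omega)}+e^{K_0T}\big(1+\|\rho(0)\|_{L^\infty(\Omega)}\big).
$$
In the next subsection, the constants may also depend on $N$, $\theta_*$, and $K_1$. They depend on $T$ only through $M$, and therefore not at all if $K_0=0$.

\subsection{Uniform estimates}

The drift and reaction terms are both controlled by the function
$$
  W:=1+\rho+|\na V|^2.
$$

\begin{lemma}\label{lem.form}
For every $\sigma>0$, there exists $C(\sigma)>0$ such that for all $y\in H^1(\Omega)$ and $0<t<T$,
$$
  \int_\Omega Wy^2\dd x\le\sigma\|y\|_{H^1(\Omega)}^2+C(\sigma)\|y\|_{L^1(\Omega)}^2.
$$
\end{lemma}

\begin{proof}
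Let $0<\delta\le 1$. By Lemma \ref{lem.decay}, there is $r=r(\delta)$ such that $\kappa(r)\le\delta$. Then $\phi:=\delta+U_r$ takes values in $[\delta,2\delta]$. We test the second equation in \eqref{3.U} with $y^2/\phi$:
$$
  \int_\Omega(n-\eta_r*n)\frac{y^2}{\phi}\dd x+\int_\Omega\frac{|\na\phi|^2}{\phi^2}y^2\dd x
  =2\int_\Omega y\na y\cdot\frac{\na\phi}{\phi}\dd x
  \le\frac12\int_\Omega\frac{|\na\phi|^2}{\phi^2}y^2\dd x+2\|\na y\|_{L^2(\Omega)}^2.
$$
In view of \eqref{3.b}, this shows that
$$
  \frac{1}{2\delta}\int_\Omega ny^2\dd x+\frac{1}{8\delta^2}\int_\Omega|\na U_r|^2y^2\dd x
  \le 2\|\na y\|_{L^2(\Omega)}^2+C(\delta)\|y\|_{L^2(\Omega)}^2.
$$
Since $\rho\le n$ and $|\na V|^2\le 2|\na U_r|^2+2|\na V_r|^2\le 2|\na U_r|^2+C(\delta)$, we arrive at
$$
  \int_\Omega Wy^2\dd x\le 36\delta\|\na y\|_{L^2(\Omega)}^2+C(\delta)\|y\|_{L^2(\Omega)}^2.
$$
By the Gagliardo--Nirenberg and Young inequalities, the last term is at most $\delta\|y\|_{H^1(\Omega)}^2+C(\delta)\|y\|_{L^1(\Omega)}^2$. We conclude by choosing $\delta\le\sigma/37$.
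\end{proof}

\begin{lemma}[Upper bound for the densities]\label{lem.Linf}
It holds that $\|u\|_{L^\infty(\Omega_T)}+\|\na V\|_{L^\infty(\Omega_T)}\le C$. In particular, $T^*=\infty$.
\end{lemma}

\begin{proof}
For $q=2^k$ with $k\ge 0$, we set
$$
  v_i:=\theta_iu_i, \qquad E_q:=\sum_{i=1}^N\int_\Omega\frac{v_i^q}{\theta_i}\dd x.
$$
Then $E_1=\|\rho\|_{L^1(\Omega)}\le M$. Let $k\ge 1$, $y_i:=v_i^{q/2}$, and $y=(y_1,\ldots,y_N)$. We multiply \eqref{1.u} by $qv_i^{q-1}$ and integrate by parts:
$$
  \frac{\dd}{\dd t}\int_\Omega\frac{y_i^2}{\theta_i}\dd x
  +\frac{4(q-1)}{q}\int_\Omega|\na y_i|^2\dd x
  =-2(q-1)\int_\Omega\frac{y_i}{\theta_i}\na V\cdot\na y_i\dd x
  +q\int_\Omega f_i(u)v_i^{q-1}\dd x.
$$
The drift term is at most $\int_\Omega(|\na y_i|^2+q^2\theta_*^{-2}|\na V|^2y_i^2)\dd x$. Since $v_i^{q-1}\le 1+|y|^2$ and $\rho v_i^{q-1}\le N\theta_*^{-1}|y|^2$, Hypothesis (H3) gives $f_i(u)v_i^{q-1}\le C+C(1+\rho)|y|^2$. We sum over $i$, use $4(q-1)/q\ge 2$, and add the inequality $E_q+\|y\|_{L^2(\Omega)}^2\le C\int_\Omega W|y|^2\dd x$. This leads to
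\begin{equation}\label{4.Eq}
  \frac{\dd E_q}{\dd t}+E_q+\|y\|_{H^1(\Omega)}^2
  \le Cq^2\bigg(1+\int_\Omega W|y|^2\dd x\bigg),
\end{equation}
where $C$ does not depend on $q$. We note that $\|y\|_{L^1(\Omega)}\le\theta^*E_{q/2}$ and that $E_q(0)\le C_4^q$ for some $C_4\ge 1$.

First, we apply Lemma \ref{lem.form} to each $y_i$, with $\sigma$ so small that the $H^1(\Omega)$ norm is absorbed by the left-hand side of \eqref{4.Eq}:
$$
  \frac{\dd E_q}{\dd t}+E_q\le C(q)\big(1+E_{q/2}^2\big).
$$
By induction over $k$, we obtain $\sup_{0<t<T}E_q\le C(q)$ for all $q=2^k$. In particular, $\rho$ is bounded in $L^\infty(0,T;L^{2d}(\Omega))$. By elliptic regularity, $\na V$ is bounded in $L^\infty(\Omega_T)$, and $W$ is bounded in $L^\infty(0,T;L^d(\Omega))$.

Second, we use this information to obtain a constant that grows only polynomially in $q$. By the H\"older and Gagliardo--Nirenberg inequalities,
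$$
  \int_\Omega W|y|^2\dd x\le C\|y\|_{L^{2d/(d-1)}(\Omega)}^2
  \le C\|y\|_{H^1(\Omega)}^{2(d+1)/(d+2)}\|y\|_{L^1(\Omega)}^{2/(d+2)}.
$$
Then \eqref{4.Eq} and Young's inequality yield
$$
  \frac{\dd E_q}{\dd t}+E_q\le Cq^{2d+4}\big(1+E_{q/2}^2\big).
$$
Therefore, the numbers $b_k:=\max\{C_4^{2^k},\sup_{0<t<T}E_{2^k}\}$ satisfy $b_k\le C_5^kb_{k-1}^2$ for $k\ge 1$ and some $C_5\ge 1$. It follows that
$$
  b_k^{2^{-k}}\le b_0\prod_{j=1}^kC_5^{j2^{-j}}\le C_5^2b_0,
$$
and the limit $k\to\infty$ gives the bound for $u$. If $T^*$ were finite, the choice $T=T^*$ would contradict Lemma \ref{lem.loc}.
\end{proof}

\subsection{General data and uniqueness}

\begin{lemma}[Stability]\label{lem.stab}
Let $u$ and $\bar u$ be bounded weak solutions on $(0,T)$ with the same reaction terms and with data $(\theta,A,u^I)$ and $(\bar\theta,\bar A,\bar u^I)$ satisfying (H2). Then
$$
  \|u-\bar u\|_{L^2(\Omega_T)}\le C\big(\|u^I-\bar u^I\|_{L^2(\Omega)}
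  +\|\theta-\bar\theta\|_{L^2(\Omega)}+\|A-\bar A\|_{L^2(\Omega)}\big),
$$
where $C$ depends only on $d$, $N$, $T$, $\theta_*$, $\theta^*$, $f$, and the $L^\infty$ norms of $u$, $\bar u$, and $A$.
\end{lemma}

\begin{proof}
Set $e:=u-\bar u$ and $\xi_i:=(1-\Delta)^{-1}e_i$, and let $\bar V$ be the potential of $\bar u$. We test the difference of the equations with $\xi_i$ and use $\Delta\xi_i=\xi_i-e_i$:
\begin{align*}
  \frac12\frac{\dd}{\dd t}\|\xi_i\|_{H^1(\Omega)}^2
  &=\int_\Omega\big(\theta_ie_i+(\theta_i-\bar\theta_i)\bar u_i\big)(\xi_i-e_i)\dd x \\
  &\phantom{xx}-\int_\Omega\big(e_i\na V+\bar u_i\na(V-\bar V)\big)\cdot\na\xi_i\dd x
  +\int_\Omega\big(f_i(u)-f_i(\bar u)\big)\xi_i\dd x.
\end{align*}
We have $|\na V|\le C$, $|f(u)-f(\bar u)|\le C|e|$, and
$$
  \|\na(V-\bar V)\|_{L^2(\Omega)}\le C\|e\|_{L^2(\Omega)}+C\|A-\bar A\|_{L^2(\Omega)}.
$$
After summation over $i$, Young's inequality gives
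$$
  \frac{\dd}{\dd t}\|\xi\|_{H^1(\Omega)}^2+\theta_*\|e\|_{L^2(\Omega)}^2
  \le C\big(\|\xi\|_{H^1(\Omega)}^2+\|\theta-\bar\theta\|_{L^2(\Omega)}^2
  +\|A-\bar A\|_{L^2(\Omega)}^2\big),
$$
and the statement follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
Uniqueness is contained in Lemma \ref{lem.stab}. For the existence, let $(\theta^j,A^j,u^{I,j})$ be mollifications of the data. They obey the same pointwise bounds as the data and converge in $L^2(\Omega)$. By Lemmas \ref{lem.loc} and \ref{lem.Linf}, the corresponding classical solutions $(u^j,V^j)$ are global and satisfy the estimate of the theorem uniformly in $j$. Inequality \eqref{4.Eq} with $q=2$ bounds $\theta_i^ju_i^j$ in $L^2(0,T;H^1(\Omega))$, and then \eqref{1.u} bounds $\pa_tu_i^j$ in $L^2(0,T;H^{-1}(\Omega))$.

By Lemma \ref{lem.stab}, $(u^j)$ converges in $L^2(\Omega_T)$ to some function $u$. Together with the uniform bounds, this implies that $\theta_i^ju_i^j\to\theta_iu_i$, $u_i^j\na V^j\to u_i\na V$, and $f(u^j)\to f(u)$ in $L^2(\Omega_T)$. Thus, $u$ is a bounded weak solution, and it inherits the estimate. For smooth data, it coincides with the classical solution of Lemma \ref{lem.loc}.
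\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
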